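\documentclass[12pt]{amsart}
\usepackage{a4}
\usepackage{amssymb}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Strong peak functions]{Strong peak functions beyond the
Radon-Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be complex Banach spaces, and let $A_b(B_X,Y)$ be the
space of bounded continuous $Y$-valued functions on $B_X$ that are
holomorphic in its interior. Choi, Lee and Song proved that the strong
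peak functions are dense in this space if $X$ has the Radon-Nikod\'ym
property. We prove that they form a dense $G_\delta$ set under a
strictly weaker assumption, namely that $X$ has the analytic
Radon-Nikod\'ym property and the point of continuity property. More
precisely, in a space with the point of continuity property they are
dense if and only if the strong complex extreme points of $B_X$ form a
norming set.

For the algebras of weakly continuous holomorphic functions we
determine the strong peak points on an arbitrary Banach space. They are
the complex extreme points of $B_X$ which are points of weak-to-norm
continuity. The analytic Radon-Nikod\'ym property alone makes the
norm-attaining functions dense in these algebras, but it does not give
a single strong peak function in $A_b(B_X)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ and $Y$ be nontrivial complex Banach spaces. We write $B_X$ for
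the closed unit ball of $X$ and $S_X$ for its unit sphere. The bounded
continuous maps from $B_X$ to $Y$ which are holomorphic in the interior
form a Banach space $A_b(B_X,Y)$ under the supremum norm. We consider
it together with three closed subspaces:
\begin{align*}
A_u(B_X,Y)&=\{f\in A_b(B_X,Y): f \text{ is uniformly continuous}\},\\
A_{wb}(B_X,Y)&=\{f\in A_b(B_X,Y): f \text{ is weak-to-norm continuous}\},\\
A_{wu}(B_X,Y)&=\{f\in A_b(B_X,Y): f \text{ is weak-to-norm uniformly continuous}\}.
\end{align*}
The letter $\A$ stands for any one of these four, and $A_w$ for one of
the last two. We omit $Y$ when $Y=\mathbb{C}$. Each $\A(B_X)$ is an
algebra, and it contains the closed algebra $A_a(B_X)$ generated by
$X^*$ and the constants. If $f\in\A(B_X,Y)$ and $y^*\in Y^*$, then
$y^*f\in\A(B_X)$. If $g\in\A(B_X)$ and $y\in Y$, then
$g\otimes y\in\A(B_X,Y)$.

A nonzero $f\in\A(B_X,Y)$ is a {\it peak function} if it attains its
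norm at exactly one point of $B_X$. It is a {\it strong peak function}
at $x$ if every sequence $\{x_n\}$ in $B_X$ with $\|f(x_n)\|\to\|f\|$
converges to $x$. Then $x$ is a {\it strong peak point}, and
$\rho\A(B_X)$ denotes the set of strong peak points for $\A(B_X)$. A set
$F\subset B_X$ is {\it norming} for $\A(B_X)$ if $\|f\|=\sup_F|f|$ for
all $f\in\A(B_X)$. A smallest closed norming set, if there is one, is
the {\it Shilov boundary}.

A point $x$ of a convex set $C$ is a {\it complex extreme point} if
$y=0$ is the only vector such that $x+\lambda y\in C$ for all
$|\lambda|\le1$. A point $x\in B_X$ is a {\it strong complex extreme
point} of $B_X$ if to each $\epsilon>0$ there corresponds $\delta>0$
such that
\[
\sup_{|\lambda|=1}\|x+\lambda y\|\ge1+\delta\qquad\text{whenever }
\|y\|\ge\epsilon .
\]
Such a point lies in $S_X$. We call $x\in B_X$ a {\it point of
continuity} if it has relative weak neighborhoods in $B_X$ of
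arbitrarily small diameter.

The space $X$ has the {\it point of continuity property} if each
nonempty bounded subset of $X$ has nonempty relatively weakly open
subsets of arbitrarily small diameter (see \cite{BR,EW}). It has the
{\it analytic Radon-Nikod\'ym property} if each bounded holomorphic map
from the open unit disc to $X$ has radial limits almost everywhere
(see \cite{BD,GLM}). The Radon-Nikod\'ym property implies both.

Acosta, Alaminos, Garc\'ia and Maestre \cite{AAGM} obtained the density
of norm-attaining holomorphic functions under the Radon-Nikod\'ym
property. Under the same hypothesis, Choi, Lee and Song
\cite[Theorem~4.4]{CLS} showed that the strong peak functions are dense
in $\A(B_X,Y)$. They raised the question whether the analytic
Radon-Nikod\'ym property would do, and recorded that it does not for
$A_w$. Later Kim and Lee \cite{KL} proved that the density is equivalent
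to $\rho\A(B_X)$ being norming. They applied this to locally uniformly
convex spaces and to the sequence spaces of \cite{CHL}, where enough
strong peak points can be exhibited directly.

In Section~2, we show that $\rho A_w(B_X)$ consists precisely of the
complex extreme points of $B_X$ which are points of continuity. This is
a holomorphic counterpart of the description of denting points by Lin,
Lin and Troyanski \cite{LLT}. The finite dimensional case is due to
Arenson \cite{Ar}. For classes of strong peak points in infinite
dimensions, see \cite{CHL,CJ,DGKKLM}. Our main tool, here and later, is
Arenson's theorem applied to the ball of the bidual. It takes the place
of the Bourgain-Stegall perturbed optimization used in \cite{AAGM,CLS}.

In Section~3, we assume the analytic Radon-Nikod\'ym property. Then the
strong complex extreme points are norming for $A_b(B_X)$. This fact
belongs to the theory of plurisubharmonic barriers of Ghoussoub,
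Lindenstrauss and Maurey \cite{GLM,GM}, and we give a direct proof. We
deduce that the norm-attaining functions are dense in $A_w(B_X,Y)$, and
that so are the peak functions when $X$ is separable. No approximation
property is needed, in contrast with \cite[Theorem~3.3]{AAGM}.

In Section~4, we give a necessary and sufficient condition for the
strong peak functions to be dense in $\A(B_X,Y)$. Under the point of
continuity property it says just that the strong complex extreme points
are norming (Theorem~\ref{thm:iff}). Our main result,
Theorem~\ref{thm:main}, follows: in the theorem of Choi, Lee and Song,
the Radon-Nikod\'ym property may be replaced by the analytic
Radon-Nikod\'ym property together with the point of continuity property.
The closest earlier work in this direction is the study by Ghoussoub,
Maurey and Schachermayer \cite{GMS} of spaces whose bounded sets have
small pluriharmonic slices. We do not know whether
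Theorem~\ref{thm:main} can also be derived from that theory, and our
proof does not use it.

In the last section, we apply the main result to every renorming of the
predual of the James tree space, which fails the Radon-Nikod\'ym
property. We also see from $L_1[0,1]$ that the point of continuity
property cannot be omitted, so the question in \cite{CLS} has a negative
answer for $A_u$ and $A_b$ as well. We do not obtain an isomorphic
characterization of the spaces for which density holds under every
equivalent norm. What is missing is described in Remark~\ref{rem:open}.

\section{Strong peak points and complex extreme points}

If $f\in A_b(B_X)$ and $a+\lambda b\in B_X$ for all $|\lambda|=1$, then
\begin{equation}\label{eq:submean}
|f(a)|\le\int_0^{2\pi}|f(a+e^{i\theta}b)|\,\frac{d\theta}{2\pi}.
\end{equation}
To see this, apply the sub-mean value inequality to
$\lambda\mapsto f(ra+r\lambda b)$ and let $r\uparrow1$. Note also that
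$S_X$ is norming for $A_b(B_X)$, by the maximum modulus principle.

\begin{defn}
We denote by $E_X$ the set of points of $B_X$ which are complex extreme
points of $B_{X^{**}}$.
\end{defn}

The first half of the next lemma refines Globevnik's observation that
peak points are complex extreme (see \cite{CHL}).

\begin{lem}\label{lem:inclusions}
Every strong peak point for $A_b(B_X)$ is a strong complex extreme point
of $B_X$, and every strong complex extreme point of $B_X$ belongs to
$E_X$.
\end{lem}
\begin{proof}
Let $f$ be a strong peak function at $x$. Suppose that $\{y_n\}$
satisfies
\[
\limsup_n\,\sup_{|\lambda|=1}\|x+\lambda y_n\|\le1 .
\]
Choose $0<r_n\le1$ with $r_n\to1$ and $r_n(x+\lambda y_n)\in B_X$ for
all $|\lambda|=1$. By \eqref{eq:submean}, there are $\lambda_n$ of
modulus one such that
\[
|f(r_n(x+\lambda_ny_n))|\ge|f(r_nx)|\longrightarrow\|f\| .
\]
So $r_n(x+\lambda_ny_n)\to x$, and therefore $y_n\to0$. This proves the
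first assertion.

Now let $x\in B_X\setminus E_X$, and take a nonzero $v\in X^{**}$ with
$\|x+\lambda v\|\le1$ for $|\lambda|\le1$. Given $\delta>0$, the
principle of local reflexivity provides a linear map
$T:\operatorname{span}\{x,v\}\to X$ with $Tx=x$, $\|T\|<1+\delta$ and
$\|Tv\|\ge\|v\|/2$. Then $\sup_{|\lambda|=1}\|x+\lambda Tv\|<1+\delta$.
As $\delta$ is arbitrary, $x$ is not a strong complex extreme point.
\end{proof}

Let $K$ be a compact convex set in a complex locally convex space, and
let $P(K)$ be the uniform algebra generated by the continuous complex
affine functions. Arenson \cite{Ar} identified the Choquet boundary of
$P(K)$ with the set of complex extreme points of $K$. We include a proof
of the part that we need.

\begin{lem}\label{lem:arenson}
Let $x\in E_X$, let $W$ be a relative weak neighborhood of $x$ in $B_X$,
and let $\eta>0$. Then there is $p\in A_a(B_X)$ such that
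$p(x)=1=\|p\|$ and $|p|\le\eta$ on $B_X\setminus W$.
\end{lem}
\begin{proof}
Let $K$ be $B_{X^{**}}$ with the weak-$*$ topology. Suppose that $\mu$
is a Radon probability measure on $K$ with $\int p\,d\mu=p(x)$ for all
$p\in P(K)$. We claim that $\mu=\delta_x$.

Fix $x^*\in X^*$ with $\|x^*\|\le1/2$ and put
$\ell(z)=\langle z-x,x^*\rangle$, so that $|\ell|\le1$ on $K$ and
$\int\ell\,d\mu=0$. The vector integrals below are weak-$*$ integrals.
For each $y^*\in X^*$, the function $\ell(z)\langle z-x,y^*\rangle$ lies
in $P(K)$ and vanishes at $x$. Hence
\[
\int\ell(z)(z-x)\,d\mu(z)=0 .
\]
Put $v=\int\overline{\ell(z)}\,(z-x)\,d\mu(z)$. For $|\lambda|\le1$, the
measure $(1+\RE(\lambda\overline{\ell}))\mu$ is a probability measure on
$K$, and its barycenter is $x+\frac{\lambda}{2}v$. This point is in $K$
for all such $\lambda$, so $v=0$. It follows that
\[
\int|\ell|^2\,d\mu=\langle v,x^*\rangle=0 .
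\]
Thus $\ell$ vanishes on the support of $\mu$. Since $x^*$ was arbitrary,
the claim is proved.

The Bishop-de~Leeuw theorem (\cite{BdL}; see also
\cite[Section~4.3]{Da}) states that if $\delta_x$ is the only
representing measure for $x$ on a uniform algebra, then for each open
neighborhood $U$ of $x$ the algebra contains a function $q$ with
$q(x)=1=\|q\|$ and $|q|<1$ outside $U$. Choose $U$ weak-$*$ open in $K$
with $x\in U\cap B_X\subset W$. As $K\setminus U$ is compact, the
restriction to $B_X$ of a high power of $q$ has the required properties.
\end{proof}

\begin{thm}\label{thm:points}
Let $X$ be a nontrivial complex Banach space and $x\in B_X$. The
following are equivalent.
\begin{itemize}
\item[(i)] $x$ is a strong peak point for $A_a(B_X)$.
\item[(ii)] $x$ is a strong peak point for $A_w(B_X)$.
\item[(iii)] $x$ is a complex extreme point of $B_X$ and a point of
continuity.
\end{itemize}
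\end{thm}
\begin{proof}
It is clear that (i) implies (ii). Let $f\in A_w(B_X)$ be a strong peak
function at $x$. The sets $\{z\in B_X:|f(z)|>\|f\|-\delta\}$ are relative
weak neighborhoods of $x$, and their diameters tend to zero with
$\delta$. Together with Lemma~\ref{lem:inclusions}, this gives (iii).

Assume (iii). We first check that $x\in E_X$. Let $v\in X^{**}$ satisfy
$\|x+\lambda v\|\le1$ for $|\lambda|\le1$, and let $\epsilon>0$. There is
a convex weak-$*$ open neighborhood $U$ of $0$ in $X^{**}$ with
\[
B_X\cap(x+U)\subset x+\epsilon B_X .
\]
By Goldstine's theorem we can fix $b\in B_X\cap(x-v+U)$. For every
$a\in B_X\cap(x+v+U)$, the midpoint of $a$ and $b$ is in
$B_X\cap(x+U)$, so $\|a+b-2x\|\le2\epsilon$. Letting $a$ tend weak-$*$
to $x+v$, we obtain $\|v+b-x\|\le2\epsilon$. Hence $v\in X$, and then
$v=0$ because $x$ is a complex extreme point of $B_X$.

Take relative weak neighborhoods $W_n$ of $x$ with $\diam W_n<1/n$.
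Lemma~\ref{lem:arenson} gives $p_n\in A_a(B_X)$ with
$p_n(x)=1=\|p_n\|$ and $|p_n|\le1/2$ outside $W_n$. The function
$p=\sum_{n=1}^\infty2^{-n}p_n$ satisfies
\begin{equation}\label{eq:series}
p(x)=1=\|p\|,\qquad |p|\le1-2^{-n-1}\ \text{ on }B_X\setminus W_n
\quad(n\ge1).
\end{equation}
So $p$ is a strong peak function at $x$, and (i) holds.
\end{proof}

Recall that $X$ is {\it strictly $c$-convex} if all points of $S_X$ are
complex extreme points of $B_X$, and {\it locally uniformly $c$-convex}
if they are all strong complex extreme points. The norm is a {\it Kadec
norm} if the weak and norm topologies agree on $S_X$, or equivalently if
all points of $S_X$ are points of continuity.

\begin{cor}\label{cor:kadec}
We have $\rho A_w(B_X)=S_X$ if and only if $X$ is strictly $c$-convex
and its norm is a Kadec norm.
\end{cor}

\begin{remark}
Corollary~\ref{cor:kadec} covers the locally uniformly convex spaces. It
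also covers the order continuous, locally uniformly $c$-convex sequence
spaces, for which \cite{CHL} gives a dense set of strong peak points in
$S_X$. Indeed, let $P_m$ be the projection onto the first $m$
coordinates, and let a net $\{z_\alpha\}$ in $B_X$ converge weakly to
$x\in S_X$. The norm is a lattice norm, so
\[
\limsup_\alpha\,\sup_{|\lambda|=1}\|x+\lambda(I-P_m)z_\alpha\|
\le1+\|x-P_mx\| .
\]
Since $P_mx\to x$ and $x$ is a strong complex extreme point,
$\limsup_\alpha\|(I-P_m)z_\alpha\|$ tends to zero as $m\to\infty$. Hence
$z_\alpha\to x$ in norm.
\end{remark}

\section{The analytic Radon-Nikod\'ym property and norm-attaining functions}

Let $\mathbb{T}$ be the unit circle. We write
$\omega=(\omega_1,\omega_2,\dots)$ for the points of
$\mathbb{T}^{\mathbb{N}}$, and $\mathbb{P}$ and $\E$ for Haar probability
and expectation. An {\it analytic martingale} is the sequence of partial
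sums of a series
\begin{equation}\label{eq:mart}
x+\sum_{k\ge1}\omega_k\,d_k(\omega_1,\dots,\omega_{k-1}),
\end{equation}
where $x\in X$ and the $d_k$ are Bochner integrable $X$-valued
functions. Edgar \cite{Ed} proved that if $X$ has the analytic
Radon-Nikod\'ym property, then every $L_1$-bounded analytic martingale
in $X$ converges almost surely.

\begin{prop}\label{prop:norming}
If $X$ has the analytic Radon-Nikod\'ym property, then the strong
complex extreme points of $B_X$ form a norming set for $A_b(B_X)$.
\end{prop}
\begin{proof}
Fix $x\in S_X$ and $\eta>0$. We consider finite sums $M$ of the form
\eqref{eq:mart} in which each $d_k$ is a bounded Borel function with
countably many values. Put $s(M)=\sup_\omega\|M(\omega)\|$. We say that
$M'$ {\it extends} $M$ if it is obtained from $M$ by appending terms. In
this case $s(M)\le s(M')$, because $M$ is the average of $M'$ over the
new variables.

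Start with $M_0=x$ and $r_0=1+\eta$. Given $M_j$ and $r_j>s(M_j)$, put
\[
\Delta_j=\sup\{\E\|M-M_j\|: M\text{ extends }M_j,\ s(M)<r_j\}.
\]
Choose an extension $M_{j+1}$ of $M_j$, with at least one more term, and
a number $r_{j+1}$ such that
\[
\E\|M_{j+1}-M_j\|\ge\Delta_j/2,\qquad s(M_{j+1})<r_{j+1}<r_j .
\]
Let $r=\lim_jr_j$. Then $1\le s(M_j)\le r<r_j$ for all $j$. The $M_j$
form a subsequence of a single analytic martingale, which is bounded by
$r$. By Edgar's theorem, $M_j/r$ converges almost surely, and hence in
$L_1$, to a $B_X$-valued function $Z$. In particular,
\begin{equation}\label{eq:delta}
\lim_j\Delta_j=0 .
\end{equation}

We claim that $Z$ is almost surely a strong complex extreme point. For
$\epsilon>0$, the set
\[
N_\epsilon=\Big\{z\in B_X:\inf_{\|y\|\ge\epsilon}\ \sup_{|\lambda|=1}
\|z+\lambda y\|\le1\Big\}
\]
is closed, and the strong complex extreme points are the points of $B_X$
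outside $\bigcup_mN_{1/m}$. Suppose that
$\alpha=\mathbb{P}(Z\in N_\epsilon)>0$ for some $\epsilon>0$.

Fix $j$ and define $\delta>0$ by $r_j=r(1+3\delta)$. For a sufficiently
large $k\ge j$, the set
\[
G=\{\omega:\dist(M_k(\omega)/r,N_\epsilon)<\delta\}
\]
has probability at least $\alpha/2$. The range of $M_k$ is separable. So
there is a sequence $\{z_i\}$ in $N_\epsilon$ such that each
$\omega\in G$ satisfies $\|M_k(\omega)/r-z_i\|<\delta$ for some $i$. Let
$i(\omega)$ be the first such index. Choose $y_i$ with
$\|y_i\|\ge\epsilon$ and
$\sup_{|\lambda|=1}\|z_i+\lambda y_i\|<1+\delta$. Define
$d(\omega)=ry_{i(\omega)}$ on $G$ and $d=0$ elsewhere. If $\omega_n$ is
the last variable in $M_k$, then
\[
M=M_k+\omega_{n+1}d
\]
extends $M_j$, and $s(M)\le r(1+2\delta)<r_j$. Moreover, $d$ is the
average of $\overline{\omega}_{n+1}(M-M_j)$ over $\omega_{n+1}$.
Therefore
\[
\Delta_j\ge\E\|M-M_j\|\ge\E\|d\|\ge\alpha\epsilon/2 .
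\]
This holds for every $j$, which contradicts \eqref{eq:delta} and proves
the claim.

Let $f\in A_b(B_X)$. Applying \eqref{eq:submean} one variable at a time,
we get $|f(x/r)|\le\E|f(M_j/r)|$. By dominated convergence,
\[
|f(x/r)|\le\E|f(Z)|\le\sup\{|f(z)|:z\text{ is a strong complex extreme
point}\}.
\]
Since $1\le r\le1+\eta$ and $f$ is continuous at $x$, the same bound
holds for $|f(x)|$. Finally, $x\in S_X$ was arbitrary and $S_X$ is
norming.
\end{proof}

\begin{thm}\label{thm:attain}
Let $X$ have the analytic Radon-Nikod\'ym property. Then the
norm-attaining functions are dense in $A_w(B_X,Y)$. If in addition $X$
is separable, then the peak functions are dense in $A_w(B_X,Y)$.
\end{thm}
\begin{proof}
Let $f\in A_w(B_X,Y)$ and $0<\gamma<\|f\|$. Apply
Proposition~\ref{prop:norming} and Lemma~\ref{lem:inclusions} to a
suitable $y^*f$. This gives $x\in E_X$ with
$a=\|f(x)\|>\|f\|-\gamma$. Choose relative weak neighborhoods $W_n$ of
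$x$ on which $\|f(z)\|<a+2^{-n}\gamma$. If $X$ is separable, then
countably many functionals separate its points, and we also arrange that
$\bigcap_nW_n=\{x\}$. As in the proof of Theorem~\ref{thm:points},
Lemma~\ref{lem:arenson} yields $p\in A_a(B_X)$ satisfying
\eqref{eq:series}. Put
\[
g=f+4\gamma\,p\otimes\frac{f(x)}{a}.
\]
Then $\|g-f\|\le4\gamma$ and $\|g(x)\|=a+4\gamma$.

Let $z\in B_X$. If $\|f(z)\|\le a$, then
$\|g(z)\|\le a+4\gamma|p(z)|$. Otherwise
$2^{-n}\gamma\le\|f(z)\|-a<2^{-n+1}\gamma$ for some $n\ge1$. In this
case $z\notin W_n$, and
\[
\|g(z)\|<a+2^{-n+1}\gamma+4\gamma(1-2^{-n-1})=a+4\gamma .
\]
So $g$ attains its norm at $x$. In the separable case $|p(z)|<1$ for
$z\ne x$, and $g$ is a peak function.
\end{proof}

\section{Density of strong peak functions in $\A(B_X,Y)$}

\begin{defn}
A {\it slice} for $\A(B_X)$ is a set of the form
\[
S(h,t)=\{z\in B_X:|h(z)|>t\},
\]
where $h\in\A(B_X)$, $\|h\|=1$ and $0<t<1$.
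\end{defn}

A set is norming exactly when it meets every slice. The next lemma is
the key step. It turns a small weakly open piece of $E_X\cap S(h,t)$
into a small slice of the whole ball, although $h$ need not be weakly
continuous.

\begin{lem}\label{lem:slice}
Assume that $E_X$ is norming for $\A(B_X)$. Let $S$ be a slice, $W$ a
weakly open set and $0<\epsilon<1$. Suppose that $E_X\cap S\cap W$ is
nonempty and has diameter less than $\epsilon$. Then there is
$g\in\A(B_X)$ of norm one such that
\[
S(g,1/2)\subset S\qquad\text{and}\qquad\diam S(g,1/2)\le4\epsilon .
\]
\end{lem}
\begin{proof}
Write $S=S(h,t)$ and fix $x\in E_X\cap S\cap W$. Since $|h(x)|>t$, there
is $n$ with $t^n<\frac{\epsilon}{2}|h(x)|^n$. By
Lemma~\ref{lem:arenson}, there is $p\in A_a(B_X)$ with $p(x)=1=\|p\|$
and $|p|\le t^n$ on $B_X\setminus W$. Put $g=h^np/\|h^np\|$. We have
$\|h^np\|\ge|h(x)|^n$, while $|h^np|\le t^n$ outside $S\cap W$. Hence
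\begin{equation}\label{eq:small}
|g(z)|<\epsilon/2\qquad\text{for }z\in B_X\setminus(S\cap W).
\end{equation}
In particular, $S(g,1/2)\subset S$.

Next we show that
\begin{equation}\label{eq:product}
|g(z)|\,\|z-x\|\le\epsilon\qquad\text{for all }z\in B_X .
\end{equation}
Suppose first that $z\in E_X$. If $z\in S\cap W$, then
$\|z-x\|<\epsilon$. If not, then \eqref{eq:small} applies and
$\|z-x\|\le2$. So \eqref{eq:product} holds on $E_X$. Now for each
$x^*\in B_{X^*}$, the function $z\mapsto g(z)\,x^*(z-x)$ belongs to
$\A(B_X)$ and is bounded by $\epsilon$ on the norming set $E_X$. It is
therefore bounded by $\epsilon$ on $B_X$, and taking the supremum over
$x^*$ gives \eqref{eq:product}. Consequently
$S(g,1/2)\subset x+2\epsilon B_X$.
\end{proof}

The category argument in the following proof is the usual one (compare
\cite{DGZ,KL}).

\begin{thm}\label{thm:criterion}
Let $X$ and $Y$ be nontrivial complex Banach spaces. The following are
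equivalent.
\begin{itemize}
\item[(i)] The strong peak functions are dense in $\A(B_X,Y)$.
\item[(ii)] For every slice $S$ for $\A(B_X)$ and every $\epsilon>0$,
there are a slice $S'\subset S$ and a weakly open set $W$ such that
$E_X\cap S'\cap W$ is nonempty and has diameter less than $\epsilon$.
\end{itemize}
When they hold, the strong peak functions form a $G_\delta$ set and
$\rho\A(B_X)$ is norming for $\A(B_X)$.
\end{thm}
\begin{proof}
Assume (i) and let $S=S(h,t)$. Fix $y\in S_Y$ and take a strong peak
function $f$, say at $x$, with $\|f-h\otimes y\|<(1-t)/2$. Then
$|h(x)|>t$. Choose $y^*\in S_{Y^*}$ with $y^*f(x)=\|f\|$. The function
$g=y^*f/\|f\|$ is a strong peak function at $x$ in $\A(B_X)$. Thus
$\rho\A(B_X)$ meets every slice, and so it is norming. By
Lemma~\ref{lem:inclusions}, $x\in E_X$. Since $S$ is relatively open in
the norm topology, $S'=S(g,s)$ is contained in $S$ and has diameter less
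than $\epsilon$ when $s$ is close to $1$. Hence (ii) holds with $W=X$.

Assume (ii). Then $E_X$ meets every slice, so it is norming. For
$f\in\A(B_X,Y)$ and $\delta,\epsilon>0$, put
\begin{align*}
T(f,\delta)&=\{z\in B_X:\|f(z)\|>\|f\|-\delta\},\\
U_\epsilon&=\{f\in\A(B_X,Y):\diam T(f,\delta)<\epsilon\text{ for some }
\delta>0\}.
\end{align*}
If $\|f-f'\|<\delta/3$, then $T(f',\delta/3)\subset T(f,\delta)$. So
$U_\epsilon$ is open. Since $B_X$ is complete, $\bigcap_nU_{1/n}$ is the
set of strong peak functions. By Baire's theorem, it remains to show
that $U_{5\epsilon}$ is dense for $0<\epsilon<1$.

Let $f\ne0$ and $0<\gamma<\|f\|$. Choose $y^*\in S_{Y^*}$ with
$\|y^*f\|>\|f\|-\gamma$. The set
\[
S=\{z\in B_X:|y^*f(z)|>\|f\|-\gamma\}
\]
is a slice. By (ii) and Lemma~\ref{lem:slice}, there is $g\in\A(B_X)$ of
norm one such that $S(g,1/2)\subset S$ and
$\diam S(g,1/2)\le4\epsilon$. Pick $z_0\in B_X$ with $|g(z_0)|^2>3/4$.
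Then $z_0\in S$, so $\|f(z_0)\|>\|f\|-\gamma$. Define
\[
u=\frac{|g(z_0)|^2}{g(z_0)^2}\cdot\frac{f(z_0)}{\|f(z_0)\|},\qquad
f'=f+4\gamma\,g^2\otimes u .
\]
We have $\|f'-f\|\le4\gamma$ and
\[
\|f'\|\ge\|f'(z_0)\|=\|f(z_0)\|+4\gamma|g(z_0)|^2>\|f\|+2\gamma .
\]
On the other hand, $\|f'(z)\|\le\|f\|+\gamma$ for $z\notin S(g,1/2)$.
Therefore $T(f',\gamma)\subset S(g,1/2)$, and $f'\in U_{5\epsilon}$. As
$\gamma$ can be taken arbitrarily small, $U_{5\epsilon}$ is dense.
\end{proof}

In two general situations, condition (ii) becomes a statement about
complex extreme points.

\begin{thm}\label{thm:iff}
Let $X$ and $Y$ be nontrivial complex Banach spaces.
\begin{itemize}
\item[(i)] Suppose that $X$ has the point of continuity property. Then
the strong peak functions are dense in $\A(B_X,Y)$ if and only if the
strong complex extreme points of $B_X$ form a norming set for $\A(B_X)$.
\item[(ii)] With no assumption on $X$, the strong peak functions are
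dense in $A_w(B_X,Y)$ if and only if the complex extreme points of $B_X$
which are points of continuity form a norming set for $A_w(B_X)$.
\end{itemize}
\end{thm}
\begin{proof}
If the strong peak functions are dense, then the strong peak points are
norming by Theorem~\ref{thm:criterion}. The necessity of the two
conditions follows from Lemma~\ref{lem:inclusions} and
Theorem~\ref{thm:points}, respectively.

For the sufficiency, let $S$ be a slice and $\epsilon>0$. In case (i),
$E_X\cap S$ is nonempty by Lemma~\ref{lem:inclusions}. So it has a
nonempty relatively weakly open subset of diameter less than $\epsilon$.
In case (ii), $S$ contains a complex extreme point which is a point of
continuity. This point lies in $E_X$ by Theorem~\ref{thm:points} and
Lemma~\ref{lem:inclusions}, and it has a relative weak neighborhood in
$B_X$ of diameter less than $\epsilon$. In both cases
Theorem~\ref{thm:criterion}~(ii) holds with $S'=S$.
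\end{proof}

\begin{thm}\label{thm:main}
Let $X$ be a nontrivial complex Banach space with the analytic
Radon-Nikod\'ym property and the point of continuity property. Let $Y$
be any nontrivial complex Banach space, and let $\A$ be any of $A_b$,
$A_u$, $A_{wb}$, $A_{wu}$. Then the following hold.
\begin{itemize}
\item[(i)] The strong peak functions form a dense $G_\delta$ subset of
$\A(B_X,Y)$.
\item[(ii)] The set $\rho\A(B_X)$ is norming for $\A(B_X)$, and its
closure is the Shilov boundary.
\item[(iii)] The norm of $\A(B_X)$ is G\^ateaux differentiable at each
point of a dense $G_\delta$ set.
\end{itemize}
\end{thm}
\begin{proof}
By Proposition~\ref{prop:norming} and Theorem~\ref{thm:iff}~(i), the
strong peak functions are dense. Theorem~\ref{thm:criterion} shows that
they form a $G_\delta$ set and that $\rho\A(B_X)$ is norming. Every
closed norming set contains $\rho\A(B_X)$, so (ii) follows. Finally, the
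norm of a space of bounded continuous scalar functions is G\^ateaux
differentiable at each strong peak function
\cite[Proposition~2.5]{CLS}, and this gives (iii).
\end{proof}

The criterion also applies to some spaces that have neither property.

\begin{cor}
If $X$ is strictly $c$-convex and its norm is a Kadec norm, then the
conclusions of Theorem~\ref{thm:main} hold, and $\rho\A(B_X)=S_X$.
\end{cor}
\begin{proof}
Corollary~\ref{cor:kadec} and Lemma~\ref{lem:inclusions} give
$\rho\A(B_X)=E_X=S_X$. Every slice meets $S_X$, and every point of $S_X$
is a point of continuity. So Theorem~\ref{thm:criterion}~(ii) holds with
$S'=S$, and we conclude as before.
\end{proof}

\section{Applications to spaces without the Radon-Nikod\'ym property}

The hypotheses of Theorem~\ref{thm:main} do not depend on the choice of
an equivalent norm. The first example shows that they are strictly
weaker than the Radon-Nikod\'ym property.

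\begin{example}\label{ex:JT}
Let $JT$ be the complex James tree space, with unit vectors $e_t$
indexed by the dyadic tree, and let $\Gamma$ be the set of branches. Let
$X$ be the closed span of the coordinate functionals in $JT^*$. We use
the following facts from \cite{LS}. The space $X$ is separable, it fails
the Radon-Nikod\'ym property, and $X^*=JT$. The map
\[
q(z)=\Big(\lim_{t\in\gamma}z(e_t)\Big)_{\gamma\in\Gamma}
\]
is a bounded operator from $JT^*$ onto $\ell_2(\Gamma)$ with kernel $X$.
Also, $X$ has the point of continuity property \cite{BR,EW}. These facts
pass from real to complex scalars by complexification.

It is known that $X$ has the analytic Radon-Nikod\'ym property (see
\cite{GLM}), and we include a verification. For $k\ge2$ put
\[
P_{n,k}(z)=\sum_{|t|=n}z(e_t)^k\qquad(z\in JT^*).
\]
The vectors $e_t$ with $|t|=n$ form an orthonormal basis of a Hilbertian
subspace of $JT$, so $\sum_{|t|=n}|z(e_t)|^2\le\|z\|^2$. For fixed $k$,
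the polynomials $P_{n,k}$ are therefore uniformly bounded and
equicontinuous on bounded sets. Moreover,
\begin{equation}\label{eq:powers}
\lim_nP_{n,k}(z)=\sum_{\gamma\in\Gamma}q(z)_\gamma^{\,k}.
\end{equation}
This is clear when $z$ is a finite combination of coordinate functionals
and branch functionals. Such $z$ are dense in $JT^*$ by the properties
of $q$, so \eqref{eq:powers} holds for all $z$.

Let $F$ be a bounded holomorphic map from the open unit disc into $X$.
Since $JT$ is separable, $F$ has weak-$*$ radial limits
$F^*(\zeta)\in JT^*$ almost everywhere. The function $P_{n,k}\circ F$ is
the Poisson integral of $P_{n,k}\circ F^*$. Let $n\to\infty$ and use
\eqref{eq:powers} together with $q\circ F=0$. We find that the Poisson
integral of $\sum_\gamma q(F^*)_\gamma^{\,k}$ vanishes. So for almost
every $\zeta$, the numbers $a_\gamma=q(F^*(\zeta))_\gamma$ satisfy
$\sum_\gamma a_\gamma^k=0$ for all $k\ge2$. The meromorphic function
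$\sum_\gamma a_\gamma^2/(1-a_\gamma w)$ then vanishes identically, and it
would have a pole at $1/a_\gamma$ if $a_\gamma\ne0$. Hence
$F^*(\zeta)\in X$ almost everywhere. By Pettis' theorem, $F^*$ is Bochner
integrable. Thus $F$, which is its Poisson integral, has radial limits
in norm almost everywhere.

Consequently, the conclusions of Theorem~\ref{thm:main} hold for every
equivalent complex norm on $X$.
\end{example}

The next example shows that the point of continuity property cannot be
omitted from Theorem~\ref{thm:main}, for any choice of $\A$. For $A_w$
this was noted in \cite[Remark~4.6]{CLS}, following \cite{GLM}.

\begin{example}\label{ex:L1}
The space $X=L_1[0,1]$ has the analytic Radon-Nikod\'ym property
\cite{BD}. We claim that $A_b(B_X)$ contains no strong peak function.

Suppose that $f$ is a strong peak function at $x$. Then $\|x\|=1$ by
Lemma~\ref{lem:inclusions}. Let $x_n=(1+r_n)x$, where $r_n$ are the
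Rademacher functions. Then $x_n\to x$ weakly, $\|x_n\|\to1$ and
$\|x_n-x\|=1$. Since $X$ has the Dunford-Pettis property, all continuous
scalar polynomials on $X$ are weakly sequentially continuous \cite{Ry}.
The Taylor series of $f$ at $0$ converges uniformly on each ball of
radius less than one. Hence $f(sx_n)\to f(sx)$ for each $0<s<1$. Choose
$s_k\uparrow1$, and then $n_k$ such that $z_k=s_kx_{n_k}$ lies in $B_X$
and $|f(z_k)-f(s_kx)|<1/k$. Then $|f(z_k)|\to\|f\|$, whereas
$\|z_k-x\|\to1$. This is a contradiction.

Composing with functionals, we see that $A_b(B_X,Y)$ contains no strong
peak function either. Nevertheless, the peak functions are dense in
$A_w(B_X,Y)$ by Theorem~\ref{thm:attain}. So that theorem cannot be
strengthened to strong peak functions.
\end{example}

\begin{remark}\label{rem:open}
Theorems~\ref{thm:criterion} and \ref{thm:iff} are equivalences for a
given norm, but Theorem~\ref{thm:main} gives only a sufficient
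isomorphic condition. We have not shown that either of its hypotheses is
necessary for density to hold under every equivalent norm. In
particular, we do not know whether the analytic Radon-Nikod\'ym property
can be omitted. By Theorem~\ref{thm:iff}~(i), this is the same as asking
whether the strong complex extreme points of $B_X$ are norming for
$\A(B_X)$ in every space with the point of continuity property.
\end{remark}

\end{document}
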